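\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}

\newcommand{\es}{{\mathcal S}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\ID}{{\mathbb D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The sharp radius in Marx's conjecture]{The sharp radius in Marx's conjecture for starlike functions of order $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be starlike of order $\alpha\in[0,1)$ in the unit disk, and let $k_\alpha(z)=z/(1-z)^{2-2\alpha}$. Marx (1932) conjectured that $f'$ is subordinate to $k_0'$ when $\alpha=0$. Duren (1965) proved this in $|z|<0.736$, and Hummel (1972) disproved it in the whole disk. We find the sharp radius for every $\alpha$: the subordination $f'\prec k_\alpha'$ holds in $|z|<r$ for all such $f$ if and only if an explicit elementary function of two points of the circle $|z|=r$ has nonpositive real part. For $\alpha=0$ we prove that the sharp radius is $0.939\ldots$. It equals $1$ only for $\alpha=\frac12$.
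\end{abstract}

\maketitle

\section{Introduction and the Main Theorems}

One of the oldest questions about a family of conformal mappings asks which values the derivative can take at a given point. This article deals with that question for starlike mappings. For $0\le\alpha<1$, let $\es^*(\alpha)$ be the class of functions $f$ analytic in $\ID=\{z:|z|<1\}$ with $f(0)=0$, $f'(0)=1$ and
\[
\re\frac{zf'(z)}{f(z)}>\alpha\quad\text{for }z\in\ID .
\]
Then $\es^*=\es^*(0)$ is the class of normalized starlike univalent functions; see \cite{Du} for background. We put
\[
k_\alpha(z)=\frac{z}{(1-z)^{2-2\alpha}},
\]
so that $k=k_0$ is the Koebe function. As usual, $g\prec G$ in $|z|<r$ means that $g=G\circ\omega$ for an analytic self-map $\omega$ of this disk with $\omega(0)=0$.

For $f\in\es^*$, both $f(z)/z$ and $zf'(z)/f(z)$ are subordinate to the corresponding expressions for $k$. In 1932, Marx \cite{Ma} conjectured that their product behaves in the same way:
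\begin{equation}\label{eq:marx}
\{f'(z_0):f\in\es^*\}=\{k'(z):|z|\le r\}\quad\text{whenever }|z_0|=r .
\end{equation}
Since $k'$ is not univalent, it is customary to work with logarithms, normalized to vanish at the origin. We therefore define the \emph{Marx region} and the \emph{Koebe region} by
\[
\MM_\alpha(r)=\{\log f'(r):f\in\es^*(\alpha)\},\qquad
\KK_\alpha(r)=\{\log k_\alpha'(z):|z|\le r\}.
\]
Always $\KK_\alpha(r)\subset\MM_\alpha(r)$, because $k_\alpha(xz)/x\in\es^*(\alpha)$ for $|x|\le1$. Equality for $\alpha=0$ implies \eqref{eq:marx}.

Marx verified his conjecture for small $r$, and Robinson \cite{Ro1,Ro2} extended the range to $r\le0.6$. The best positive result known to us is that of Duren \cite{Du65}.

\begin{Thm}
$\MM_0(r)=\KK_0(r)$ for $r\le0.736$.
\end{Thm}

Forty years after it was posed, the conjecture was disproved by Hummel \cite{Hu1,Hu2}.

\begin{Thm}
$\MM_0(r)\ne\KK_0(r)$ for $r$ sufficiently close to $1$.
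\end{Thm}

This leaves the problem of finding the largest radius up to which the conjecture is true. Hummel's numerical computations pointed to a value near $0.939$. The role of two-slit mappings in the problem was studied in \cite{Ro2,Hu60,Hu2,DM}. The corresponding question for $\es^*(\alpha)$ was taken up by McLaughlin \cite{Mc}. For $\alpha=\frac12$ the conjecture is known to hold in the whole disk; see \cite{Pf,Hal} for this case and for results on related families.

We solve the radius problem for every $\alpha$. For $\zeta,z\in\ID$ with $\zeta\neq0$, put
\[
F_\alpha(\zeta,z)=\frac{1-\zeta}{\zeta\,(2+(1-2\alpha)\zeta)}
\left[\frac{z-\zeta}{1-z}+\big(1+(1-2\alpha)\zeta\big)\log\frac{1-\zeta}{1-z}\right].
\]

\begin{thm}\label{thm1}
Let $0\le\alpha<1$ and $0<r<1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\MM_\alpha(r)=\KK_\alpha(r)$;
\item[(b)] $f'\prec k_\alpha'$ in $|z|<r$ for every $f\in\es^*(\alpha)$;
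\item[(c)] $\re F_\alpha(\zeta,z)\le0$ whenever $|\zeta|=|z|=r$.
\end{enumerate}
They hold precisely when $r\le R(\alpha)$, where
\[
R(\alpha)=\inf\Big\{r\in(0,1):\max_{|\zeta|=|z|=r}\re F_\alpha(\zeta,z)>0\Big\}
\]
and the infimum of the empty set is taken to be $1$.
\end{thm}

\begin{cor}\label{cor1}
$R(\alpha)=1$ if and only if $\alpha=\frac12$.
\end{cor}

In the classical case we locate the constant, and confirm the value suggested by Hummel's computations. We do not know a closed form for it.

\begin{thm}\label{thm2}
We have
\[
0.939<R(0)<\tfrac{31}{33}=0.93939\ldots .
\]
Moreover, \eqref{eq:marx} is true for $r\le R(0)$ and false for $R(0)<r\le\frac{31}{33}$. Thus $R(0)$ is also the sharp radius for the conjecture in its original form.
\end{thm}

The proof uses the Herglotz representation to reduce a nonlinear problem for measures to an inequality for a kernel depending on two points of a circle. A reduction of this kind was used for the length of ray images by Hall \cite{Ha} and by H\"ast\"o and Ponnusamy \cite{HP}, who obtain it from Jensen's inequality. Here the functional is complex valued and the target region need not be convex, so another mechanism is required. Condition (c) only says that one cannot leave $\KK_\alpha(r)$ by adding an infinitesimal second slit to a one-slit mapping. The main step is Lemma~\ref{lem:key}, which shows by plane geometry that this first-order condition rules out all two-slit extremals. The reduction to two slits goes back to Robinson \cite{Ro2} and Hummel \cite{Hu60}; we include a short proof.

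\section{Proof of Theorem \ref{thm1}}

\subsection{Part 1: Reduction to two points of a circle}

Fix $\alpha$ and $r$, and write $\gamma=2(1-\alpha)$, $\MM=\MM_\alpha(r)$ and $\KK=\KK_\alpha(r)$. The substitution $u=1/(1-z)$ maps $|z|\le r$ onto the disk
\[
\Delta=\{u:|u-1|\le r|u|\}\subset\{u:\re u>\tfrac12\},
\]
which has centre $c=1/(1-r^2)$ and contains $1$ in its interior. On the circle $C=\partial\Delta$ we have $|u|^2=c(u+\bar u-1)$, and hence
\begin{equation}\label{eq:normal}
\frac{u-c}{u}=\frac{c}{|u|^2}\,(u-1)\quad\text{for }u\in C .
\end{equation}
Put
\[
p(u)=1+\gamma(u-1),\qquad \phi(u)=\log p(u)+\gamma\log u .
\]
Then $\log k_\alpha'(z)=\phi(u)$, so $\KK=\phi(\Delta)$. In the half-plane $\re u>\frac12$, both $p$ and $\phi'=\gamma(1/p+1/u)$ have positive real part. Consequently $\phi$ is univalent there, and $\KK$ is a closed Jordan domain.

By the Herglotz representation, the functions in $\es^*(\alpha)$ are given by
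\[
\frac{zf'(z)}{f(z)}=\int p\Big(\frac1{1-xz}\Big)d\nu(x),\qquad
\log\frac{f(z)}{z}=\gamma\int\log\frac1{1-xz}\,d\nu(x),
\]
where $\nu$ is an arbitrary probability measure on $|x|=1$. As $p$ is affine, $\MM$ is the set of values
\[
W(\mu)=\log p(m)+\gamma\int_C\log u\,d\mu(u),\qquad m=\int_Cu\,d\mu(u),
\]
taken over all probability measures $\mu$ on $C$. In particular, $\MM$ is compact. For $w\in C$ we have
\begin{equation}\label{eq:var}
\frac{d}{d\lambda}W\big((1-\lambda)\mu+\lambda\delta_w\big)\Big|_{\lambda=0}
=\gamma\Big[\frac{w-m}{p(m)}+\log w-\int_C\log u\,d\mu\Big].
\end{equation}
Finally, with $v=1/(1-\zeta)$ and $u=1/(1-z)$, the kernel $F_\alpha(\zeta,z)$ becomes
\[
T(v,u)=\frac{u-v+p(v)\log(u/v)}{(v-1)(v+p(v))}.
\]
Thus (c) is the inequality
\begin{equation}\label{eq:T}
\re T(v,u)\le0\quad\text{for all }u,v\in C .
\end{equation}

Below, an inequality $Z>0$ for a complex number $Z$ means that $Z$ is real and positive.

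\begin{lem}\label{lem:max}
Let $h(u)=\re(Au+B\log u)$, where $A,B\in\IC$ and $Au+B\ne0$ on $C$. Then $h|_C$ has at most two local maximum points, and only one if $A=0$. If $h|_C$ attains its global maximum at $w$, then $(w-1)(Aw+B)>0$.
\end{lem}

\begin{proof}
Write $u=c+\varrho e^{i\theta}$. By \eqref{eq:normal}, on $C$ we have
\[
\varrho\frac{\partial h}{\partial\varrho}-i\frac{\partial h}{\partial\theta}
=(u-c)\Big(A+\frac Bu\Big)=\frac{c}{|u|^2}(u-1)(Au+B).
\]
The imaginary part of $(u-1)(Au+B)$ is a trigonometric polynomial in $\theta$, of degree two if $A\neq0$ and of degree one if $A=0$. So $h|_C$ has at most four, respectively two, critical points, which gives the first claim. At a global maximum, $\partial h/\partial\theta=0$, and $\partial h/\partial\varrho\ge0$ by the maximum principle. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:nec}
Let $u,v\in C$ and $\re T(v,u)>0$. Then $W_\lambda=W((1-\lambda)\delta_v+\lambda\delta_u)$ lies outside $\KK$ for all sufficiently small $\lambda>0$.
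\end{lem}

\begin{proof}
Since $W_0=\phi(v)$, formula \eqref{eq:var} gives $\phi^{-1}(W_\lambda)=v+\lambda d+O(\lambda^2)$ with
\[
d=\frac{(u-v)/p(v)+\log(u/v)}{1/p(v)+1/v}=v(v-1)T(v,u).
\]
By \eqref{eq:normal}, $\re\frac{d}{v-c}=\frac{|v|^2}{c}\re T(v,u)>0$. Hence $\phi^{-1}(W_\lambda)\notin\Delta$ for small $\lambda>0$, and the claim follows from the univalence of $\phi$.
\end{proof}

\begin{lem}\label{lem:two}
Suppose that $\MM\ne\KK$. Then there are distinct points $u_0,u_1\in C$, a point $m$ of the open segment $(u_0,u_1)$, and a complex number $A\ne0$ such that
\begin{equation}\label{eq:H}
H(u)=\re\big[A(u+p(m)\log u)\big]
\end{equation}
attains its maximum over $C$ at both $u_0$ and $u_1$.
\end{lem}

\begin{proof}
The connected set $\IC\setminus\KK$ meets both $\MM$ and its complement, so it contains a point $w_1\in\partial\MM$. Choose $w_2\notin\MM$ with $|w_2-w_1|<\frac12\operatorname{dist}(w_1,\KK)$, and let $W(\mu)$ be a point of $\MM$ nearest to $w_2$. Then $W(\mu)\notin\KK$, so $\mu$ is not a point mass.

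Let $m$ be the mean of $\mu$, and put $n=w_2-W(\mu)$ and $A=\bar n/p(m)$. Since $W(\mu)$ is a nearest point, $\bar n$ times \eqref{eq:var} has nonpositive real part. That is, $H(w)\le\int H\,d\mu$ for all $w\in C$. Therefore $\mu$ is carried by the points where $H|_C$ is maximal. By Lemma~\ref{lem:max} there are at most two such points, so $\mu$ has exactly two atoms $u_0$ and $u_1$.
\end{proof}

\subsection{Part 2: Two maximum points contradict the inequality \eqref{eq:T}}

We begin with an observation about angles.

\begin{lem}\label{lem:sides}
Let $u_0,u_1$ be distinct points of $C$, let $L$ be the line through them, and let $\re P>0$. Suppose that
\[
\frac{u_1-1}{u_0-1}\cdot\frac{u_1+P}{u_0+P}>0 .
\]
Then $1$ and $-P$ lie strictly on opposite sides of $L$. Moreover, a continuous argument of $(u-1)(u+P)$ on the chord $[u_0,u_1]$ takes the same value at both endpoints.
\end{lem}

\begin{proof}
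Since $-P\notin\Delta$, the second quotient is not negative, and hence neither is the first. So $1\notin[u_0,u_1]$. As $1\in\Delta$, it follows that $1\notin L$, and the first quotient is not real. The principal arguments of the two quotients are therefore nonzero and opposite. They are the oriented angles under which the chord is seen from $1$ and from $-P$, and both claims follow.
\end{proof}

\begin{lem}\label{lem:key}
Let $u_0,u_1,m,A$ be as in the conclusion of Lemma~\ref{lem:two}. Then there are $v\in C$ and $j\in\{0,1\}$ such that $\re T(v,u_j)>0$.
\end{lem}

\begin{proof}
Put $P=p(m)$. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:par}
A(u_j-1)(u_j+P)>0\quad\text{for }j=0,1 .
\end{equation}
So Lemma~\ref{lem:sides} applies. Let $\Gamma$ be the closed arc of $C$ with endpoints $u_0,u_1$ that lies on the same side of $L$ as $-P$.

\smallskip
\emph{Step 1: choice of $v$.} The convex hull of $\Gamma$ contains neither $1$ nor $-P$. Hence $A(u-1)(u+P)$ has a continuous argument $\vartheta(u)$ there. By \eqref{eq:par} and Lemma~\ref{lem:sides}, we can take $\vartheta(u_0)=\vartheta(u_1)=0$. The numbers $u+p(u)$ and $u+P$ lie in the right half-plane, so with the principal value
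\[
\Theta(u)=\vartheta(u)+\arg\frac{u+p(u)}{u+P}
\]
is a continuous argument of $A(u-1)(u+p(u))$ on $\Gamma$.

Because $p(u)-P=\gamma(u-m)$, the sign of $\Theta(u_j)$ is that of
\[
\im\big[(u_j-m)\overline{(u_j+P)}\,\big]=\im\big[(u_j-m)\overline{(m+P)}\,\big].
\]
This number is nonzero since $-P\notin L$. It has opposite signs for $j=0$ and $j=1$, since $m$ lies between $u_0$ and $u_1$. So $\Theta$ vanishes at some $v\in\Gamma\setminus\{u_0,u_1\}$, and
\begin{equation}\label{eq:v}
A(v-1)(v+p(v))>0 .
\end{equation}

\smallskip
\emph{Step 2: an auxiliary function.} Let
\[
\Lambda(u)=\re\big[\gamma A(v-m)\log u\big].
\]
By Lemma~\ref{lem:max}, $\Lambda|_C$ has a single local maximum point $w$, and $A(w-1)(v-m)>0$. We claim that $w\notin\Gamma$.

Suppose that $w\in\Gamma$. Then the segment $[1,w]$ meets the chord, so $w-1$ is a combination of $u_0-1$ and $u_1-1$ with nonnegative coefficients. Now $v-m$ is a positive multiple of $\overline{A(w-1)}$, while $\overline{A(u_j-1)}$ is a positive multiple of $u_j+P$ by \eqref{eq:par}. Therefore
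\[
v=m+t_0(u_0+P)+t_1(u_1+P)\quad\text{with }t_0,t_1\ge0 .
\]
Each vector $u_j+P$ leads from $-P$ to a point of $L$, and so it points towards the side of $L$ that contains $1$. As $m\in L$, the point $v$ lies on $L$ or on that side. This is impossible, because $v\in\Gamma\setminus\{u_0,u_1\}$. The claim is proved.

\smallskip
\emph{Step 3: conclusion.} By Step 2, the maximum of $\Lambda$ over $\Gamma$ is attained only at endpoints. Thus $\Lambda(u_j)>\Lambda(v)$ for some $j$. Also $H(u_j)\ge H(v)$. Since $p(v)=P+\gamma(v-m)$, we get
\[
\re\Big[A\Big(u_j-v+p(v)\log\frac{u_j}{v}\Big)\Big]=H(u_j)-H(v)+\Lambda(u_j)-\Lambda(v)>0 .
\]
By \eqref{eq:v}, the left-hand side is a positive multiple of $\re T(v,u_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

Lemma~\ref{lem:nec} shows that (a) implies (c). Lemmas~\ref{lem:two} and~\ref{lem:key} show that (c) implies (a).

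Assume (a), and let $f\in\es^*(\alpha)$. Since $f(xz)/x\in\es^*(\alpha)$ for $|x|\le1$, we have $\log f'(z)\in\KK$ for $|z|\le r$. As $\log k_\alpha'$ is univalent, $\omega=(\log k_\alpha')^{-1}\circ\log f'$ is an analytic self-map of $|z|<r$ fixing $0$. This is (b). Conversely, $f'=k_\alpha'\circ\omega$ implies $\log f'=(\log k_\alpha')\circ\omega$, and letting $z\to r$ gives (a).

Condition (b) is inherited by smaller radii, and (c) is closed in $r$. So the three conditions hold exactly for $r\le R(\alpha)$. This proves Theorem~\ref{thm1}.

If $\alpha=\frac12$, then $p(v)=v$ and
\[
2T(v,u)=\frac{u-v}{v(v-1)}+\frac{\log u-\log v}{v-1}.
\]
By \eqref{eq:normal}, $v(v-1)$ is an outer normal to $C$ at $v$, so the first term has nonpositive real part. By Lemma~\ref{lem:max}, the real part of the second term is maximal at a point $w\in C$ with $(w-1)/(v-1)>0$, that is, at $w=v$. Hence \eqref{eq:T} holds for every $r$.

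If $\alpha\ne\frac12$, take $v=\frac12(1+i)$ and $u=\frac12(1+it)$ with $t$ real. These correspond to points $\zeta,z\neq1$ of the unit circle. We have $(v-1)(v+p(v))=-1+i(\alpha-\frac12)$, so
\[
\re T(v,u)=\frac{(\alpha-\frac12)\,t}{2+2(\alpha-\frac12)^2}+O(\log|t|)\quad\text{as }|t|\to\infty .
\]
This is positive for a suitable $t$. By continuity, $\re F_\alpha(r\zeta,rz)>0$ for $r$ close to $1$, and so $R(\alpha)<1$. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

From now on $\alpha=0$, so that $p(u)=2u-1$. We put $\ep=(1-r)/(1+r)$ and parametrize $C$ by
\[
u(t)=\frac{1+\ep}{2}\cdot\frac{1+it}{1+i\ep t},\qquad t\in\mathbb R\cup\{\infty\}.
\]
Then $\im u(t)$ has the sign of $t$ for finite $t$. With $\ell(t)=1+3\ep+i(3+\ep)t$, we have
\begin{equation}\label{eq:param}
u(t)-1=-\frac{(1-\ep)(1-it)}{2(1+i\ep t)},\qquad 3u(t)-1=\frac{\ell(t)}{2(1+i\ep t)} .
\end{equation}

\subsection{Part 1: Where the inequality \eqref{eq:T} can fail}

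Define $D(s,\tau)=d_0-d_1\tau+d_2\tau^2+d_3\tau^3$, where
\[
d_0=a_0+a_0's^2,\quad d_1=a_1s+a_1's^3,\quad d_2=a_2+a_2's^2,\quad d_3=a_3s-a_3's^3
\]
and
\begin{align*}
a_0&=2\ep(1+3\ep), & a_0'&=3+3\ep+3\ep^2-\ep^3,\\
a_1&=1-2\ep^2+6\ep^3+3\ep^4, & a_1'&=\ep(3+\ep)(1+\ep^2),\\
a_2&=\ep(1+3\ep)(1+\ep^2), & a_2'&=\ep(3+6\ep-2\ep^2+\ep^4),\\
a_3&=\ep^2(1-3\ep-3\ep^2-3\ep^3), & a_3'&=2\ep^3(3+\ep).
\end{align*}
Further, let
\[
\rho(\tau)=\frac1{(1+\tau^2)(1+\ep^2\tau^2)^2},\qquad
I(s,\beta)=\int_{-s}^{\beta}(s+\tau)D(s,\tau)\rho(\tau)\,d\tau .
\]

\begin{lem}\label{lem:int}
For real $s$ and $\beta$,
\[
\re T\big(u(s),u(-\beta)\big)=-\frac{4(1+\ep)}{(1+s^2)|\ell(s)|^2}\,I(s,\beta).
\]
\end{lem}

\begin{proof}
Write $v=u(s)$, $u=u(t)$ and $\ell=\ell(s)$. We have
\[
\frac{\partial T}{\partial t}=\frac{u'(t)}{u}\cdot\frac1{v-1}\Big(1+\frac{u-v}{3v-1}\Big),
\]
where
\[
\frac{u'(t)}{u}=\frac{i(1-\ep)}{(1+it)(1+i\ep t)},\qquad
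\frac{u-v}{3v-1}=\frac{i(1-\ep^2)(t-s)}{(1+i\ep t)\,\ell}.
\]
Using \eqref{eq:param} and
\[
\im\big[(1+is)(1+i\ep s)(1-it)(1-i\ep t)\big]=(1+\ep)(s-t)(1+\ep st),
\]
we obtain
\[
\frac{\partial}{\partial t}\re T=\frac{2(1+\ep)}{(1+s^2)|\ell|^2}\,(s-t)\rho(t)\,Q,
\]
where
\[
Q=|\ell|^2(1+\ep st)(1+\ep^2t^2)-(1-\ep)\re\big[(1+is)(1+i\ep s)\bar\ell\,(1-it)(1-i\ep t)^2\big].
\]
Here
\begin{align*}
(1+is)(1+i\ep s)\bar\ell&=1+3\ep+(3+3\ep-2\ep^2)s^2\\
&\qquad-i\big[(2-3\ep-3\ep^2)s-\ep(3+\ep)s^3\big],\\
(1-it)(1-i\ep t)^2&=1-(2\ep+\ep^2)t^2-i\big[(1+2\ep)t-\ep^2t^3\big].
\end{align*}
Collecting powers of $t$ gives $Q=2D(s,-t)$. Since $T(v,v)=0$, the claim follows by integration.
\end{proof}

\begin{lem}\label{lem:loc}
Let $\frac1{32}\le\ep\le0.03145$, and suppose that \eqref{eq:T} fails. Then there are numbers $s,\beta$ with
\[
0<s<0.8,\qquad 1<\beta<6.75,\qquad D(s,\beta)=0,\qquad I(s,\beta)<0 .
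\]
\end{lem}

\begin{proof}
Choose $v\in C$ such that $\re T(v,\cdot)$ has a positive maximum on $C$, attained at $u_1$, say. Then $u_1\ne v$. By conjugation we may assume that $\im v\ge0$. Put $P=2v-1$. By Lemma~\ref{lem:max}, the hypothesis of Lemma~\ref{lem:sides} holds with $u_0=v$. The line $L$ through $v$ and $u_1$ is not horizontal, since it separates $1$ from $-P$, and $\im(-P)=-2\im v$. So we can write
\[
v=x+\xi e^{i\varphi},\qquad u_1=x+\eta e^{i\varphi},
\]
with $x,\xi,\eta$ real, $\xi\ge0$, $\xi\neq\eta$ and $0<\varphi<\pi$. The equation of $C$ gives
\begin{equation}\label{eq:vieta}
\xi+\eta=2(c-x)\cos\varphi,\qquad \xi\eta=x^2-2cx+c .
\end{equation}

Let $X=(v-1)\overline{(u_1-1)}$ and $Y=(v+P)\overline{(u_1+P)}$. Then
\begin{align*}
X&=(1-x)^2-(1-x)(\xi+\eta)\cos\varphi+\xi\eta-i(1-x)(\xi-\eta)\sin\varphi,\\
Y&=(3x-1)^2+(3x-1)(5\xi+\eta)\cos\varphi+3\xi(2\xi+\eta)\\
&\qquad+i(3x-1)(\xi-\eta)\sin\varphi .
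\end{align*}
Since $XY>0$, the number $Y$ is a positive multiple of $\overline X$. Comparing imaginary parts, we see that $\frac13<x<1$ and that the multiple is $(3x-1)/(1-x)$. We now compare real parts. By \eqref{eq:vieta}, $(3x-1)(1-x)-\xi\eta=(2x-1)(c+1-2x)$, and we find that
\[
(3\xi+\eta)\big(\xi+(3x-1)\cos\varphi\big)=-\frac{(2x-1)^2(c+1-2x)}{1-x}\le0 .
\]
By \eqref{eq:vieta}, $\cos\varphi$ has the sign of $\xi+\eta$. So the left-hand side would be positive if $\xi+\eta\ge0$ or if $\xi=0$. We conclude that $\xi>0>\eta$. Hence $v=u(s)$ and $u_1=u(-\beta)$ with $0<s,\beta<\infty$. Lemma~\ref{lem:int} and the maximality of $u_1$ give $I(s,\beta)<0$ and $D(s,\beta)=0$.

It remains to bound $s$ and $\beta$. The chord crosses the real axis at $x<1$, so the branch of $\arg(u-1)$ with values in $(0,2\pi)$ is continuous on it. By Lemma~\ref{lem:sides},
\[
\arg(u_1-1)+\arg(u_1+P)=\arg(v-1)+\arg(3v-1).
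\]
Since $\im P>0>\im u_1$, we have $\arg(u_1+P)>\arg u_1$. With \eqref{eq:param}, this yields
\[
2\arctan\ep\beta+2\arctan\ep s<\arctan\frac{(3+\ep)s}{1+3\ep}-\arctan s<\arctan3s-\arctan s\le\frac\pi6 .
\]
Thus $\ep(s+\beta)<\tan\frac\pi{12}$, so that $s+\beta<9$ and $y:=s\beta<21$.

In our range of $\ep$,
\begin{gather*}
a_0>0.068,\quad a_0'>3.09,\quad a_1<1,\quad a_1'<0.096,\\
a_2>0.034,\quad a_2'>0.099,\quad a_3>0,\quad a_3'<0.0002 .
\end{gather*}
If $y\le y_0\le21$, then $D(s,\beta)=0$ therefore gives
\begin{equation}\label{eq:boot}
0.068+0.034\beta^2+(3.09-0.096y_0)s^2-y+(0.099-0.0002y_0)y^2<0 .
\end{equation}
Applying the arithmetic--geometric mean inequality to the terms in $\beta^2$ and $s^2$, we get
\[
y<\frac{1-2\sqrt{0.034\,(3.09-0.096y_0)}}{0.099-0.0002y_0}.
\]
The choice $y_0=21$ gives $y<6.6$, and then $y_0=6.6$ gives $y<4.4$. With $y_0=4.4$, \eqref{eq:boot} implies
\[
0.068+0.034\beta^2+2.66s^2-s\beta+0.098s^2\beta^2<0 .
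\]
The discriminants with respect to $\beta$ and to $s$ must be positive:
\begin{align*}
s^2&>4(0.034+0.098s^2)(0.068+2.66s^2),\\
\beta^2&>4(0.068+0.034\beta^2)(2.66+0.098\beta^2).
\end{align*}
The first inequality forces $s<0.8$, and the second forces $1<\beta<6.75$.
\end{proof}

\subsection{Part 2: Proof of the inequality \eqref{eq:T} for $\ep=0.03145$}

In this part $\ep=0.03145$, and so, to the digits shown,
\begin{align*}
a_0&=0.0688346, & a_1&=0.9982114, & a_2&=0.0344513, & a_3&=0.0008928,\\
a_0'&=3.0972862, & a_1'&=0.0954334, & a_2'&=0.1002224, & a_3'&=0.0001886 .
\end{align*}
The next lemma allows us to replace $\beta$ by a nearby fixed value.

\begin{lem}\label{lem:move}
Let $0<s<1$ and $0<\beta,\beta_0\le7$. If $D(s,\beta)=0$, then
\[
I(s,\beta)\ge I(s,\beta_0)-\tfrac12(0.037+0.12s^2)(\beta-\beta_0)^2 .
\]
\end{lem}

\begin{proof}
Put $\kappa=0.037+0.12s^2$. We have $d_3\ge0$ and
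\[
d_2+14d_3\le0.0345+0.0126s+0.1003s^2\le\kappa,\qquad 7s\kappa\le0.259s+0.84s^2\le d_0 .
\]
Since $\beta$ is a root, $D(s,\tau)=(\tau-\beta)E(\tau)$, where
\[
E(\tau)=d_3\tau^2+(d_2+d_3\beta)\tau-d_0/\beta\le\kappa(\tau-s)\quad\text{for }0\le\tau\le7 .
\]
Hence $(s+\tau)E(\tau)\rho(\tau)\le\kappa$ on $[0,7]$, and
\[
I(s,\beta_0)-I(s,\beta)=\int_\beta^{\beta_0}(\tau-\beta)(s+\tau)E(\tau)\rho(\tau)\,d\tau\le\frac\kappa2(\beta_0-\beta)^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:num}
The inequality \eqref{eq:T} holds for $\ep=0.03145$.
\end{lem}

\begin{proof}
Suppose not, and let $s,\beta$ be given by Lemma~\ref{lem:loc}. Then $|\beta-\beta_0|\le\delta$ for one of the six pairs $(\beta_0,\delta)$ in Table~\ref{tab2}. We bound $I(s,\beta_0)$ from below by a polynomial in $s$.

For $0\le t\le s$ we have $D(s,-t)\ge d_0+a_1st$ and $\rho(t)\ge1-1.002t^2$. Therefore
\begin{align*}
\int_{-s}^0(s+\tau)D(s,\tau)\rho(\tau)\,d\tau
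&\ge\int_0^s(s-t)(d_0+a_1st)(1-1.002t^2)\,dt\\
&\ge0.0344s^2+1.709s^4-0.31s^6 .
\end{align*}
The integral over $[0,\beta_0]$ is expressed exactly by the moments $M_j=\int_0^{\beta_0}\tau^j\rho(\tau)\,d\tau$. Adding the two parts, we obtain
\begin{equation}\label{eq:poly}
I(s,\beta_0)\ge b_0+b_1s+b_2s^2+b_3s^3+b_4s^4-0.31s^6,
\end{equation}
where
\begin{align*}
b_0&=a_0M_1+a_2M_3,\\
b_1&=a_0M_0+(a_2-a_1)M_2+a_3M_4,\\
b_2&=(a_0'-a_1)M_1+(a_2'+a_3)M_3+0.0344,\\
b_3&=a_0'M_0+(a_2'-a_1')M_2-a_3'M_4,\\
b_4&=1.709-a_1'M_1-a_3'M_3 .
\end{align*}

The moments are easy to evaluate. Put
\[
m_0=\arctan\beta_0,\qquad m_1=\tfrac12\log(1+\beta_0^2),\qquad m_{j+2}=\frac{\beta_0^{j+1}}{j+1}-m_j,
\]
so that $m_j=\int_0^{\beta_0}\tau^j(1+\tau^2)^{-1}d\tau$. Then
\[
M_j=\sum_{n\ge0}(-1)^n(n+1)\ep^{2n}m_{j+2n}.
\]
This series alternates, and each term is less than $0.08$ times the preceding one in modulus. Five terms give the values in Table~\ref{tab1}, with errors below one unit in the last place. The resulting lower bounds for $b_0,\dots,b_4$ are listed in Table~\ref{tab2}. From now on $b_j$ denotes the tabulated number; \eqref{eq:poly} remains true because $s>0$.

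\begin{table}[ht]
\begin{tabular}{c|ccccc}
$\beta_0$ & $M_0$ & $M_1$ & $M_2$ & $M_3$ & $M_4$\\ \hline
$2$   & $1.10539$ & $0.80236$ & $0.88936$ & $1.1898$  & $1.765$\\
$3.5$ & $1.28816$ & $1.28253$ & $2.18387$ & $4.7691$  & $11.903$\\
$4$   & $1.32058$ & $1.40375$ & $2.63781$ & $6.4716$  & $18.297$\\
$4.5$ & $1.34598$ & $1.51144$ & $3.09500$ & $8.4147$  & $26.565$\\
$5$   & $1.36634$ & $1.60796$ & $3.55303$ & $10.5904$ & $36.909$\\
$6$   & $1.39675$ & $1.77430$ & $4.46523$ & $15.6068$ & $64.571$
\end{tabular}
\medskip
\caption{The moments.}\label{tab1}
\end{table}

\begin{table}[ht]
\begin{tabular}{cc|ccccc|c}
$\beta_0$ & $\delta$ & $b_0$ & $b_1$ & $b_2$ & $b_3$ & $b_4$ & $q_0-q_1^2/(4q_2)$\\ \hline
$2$   & $1$    & $0.0962$ & $-0.7795$ & $1.838$ & $3.427$ & $1.632$ & $>0.005$\\
$3.5$ & $0.5$  & $0.2525$ & $-2.0055$ & $3.208$ & $3.997$ & $1.585$ & $>0.005$\\
$4$   & $0.25$ & $0.3195$ & $-2.4350$ & $3.635$ & $4.099$ & $1.573$ & $>0.004$\\
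$4.5$ & $0.25$ & $0.3939$ & $-2.8665$ & $4.057$ & $4.178$ & $1.563$ & $>0.0006$\\
$5$   & $0.25$ & $0.4755$ & $-3.2973$ & $4.480$ & $4.241$ & $1.553$ & $>0.0009$\\
$6$   & $0.75$ & $0.6597$ & $-4.1497$ & $5.336$ & $4.335$ & $1.536$ & $>0.005$
\end{tabular}
\medskip
\caption{Lower bounds for the coefficients in \eqref{eq:poly}, and the final margins.}\label{tab2}
\end{table}

In each row, the function $b_3s^2+b_4s^3-0.31s^5$ is convex on $[0,1]$, so it lies above its tangent at $s=\frac14$. We multiply this inequality by $s$ and combine it with \eqref{eq:poly} and Lemma~\ref{lem:move}. The result is
\[
I(s,\beta)\ge q_0+q_1s+q_2s^2,
\]
where
\begin{align*}
q_0&=b_0-0.0185\,\delta^2,\\
q_1&=b_1-\tfrac1{16}b_3-\tfrac1{32}b_4+0.0012,\\
q_2&=b_2+\tfrac12b_3+\tfrac3{16}b_4-0.0061-0.06\,\delta^2>0 .
\end{align*}
The minimum of this quadratic is $q_0-q_1^2/(4q_2)$, which is positive by the last column of Table~\ref{tab2}. This contradicts $I(s,\beta)<0$.
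\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By Lemma~\ref{lem:num} and Theorem~\ref{thm1},
\[
R(0)\ge\frac{1-0.03145}{1+0.03145}>0.939 .
\]
For the upper bound, take $r=\frac{31}{33}$, that is, $\ep=\frac1{32}$. Let $v=u(\frac14)$ and $u=u(-\frac92)$; these correspond to $\zeta=r(-15+8i)/17$ and $z=r(77-36i)/85$. To six decimals,
\begin{align*}
u-v+(2v-1)\log(u/v)&=0.720419-2.005571\,i,\\
(v-1)(3v-1)&=-0.312552-0.112433\,i .
\end{align*}
So $\re T(v,u)=0.0029\ldots>0$, and $R(0)<\frac{31}{33}$.

For $r\le R(0)$, we obtain \eqref{eq:marx} by exponentiating the identity $\MM_0(r)=\KK_0(r)$. Now let $R(0)<r\le\frac{31}{33}$. Then Lemma~\ref{lem:loc} applies. Together with Lemmas~\ref{lem:int} and~\ref{lem:nec}, it gives points $W_\lambda\in\MM\setminus\KK$ that tend to $\phi(v)$ as $\lambda\to0$, where $v=u(s)$ and $0<s<0.8$. It suffices to show that $\phi(v)+2\pi ij\notin\KK$ for all integers $j\ne0$, for then $e^{W_\lambda}\notin\exp\KK$ when $\lambda$ is small.

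Suppose that $\phi(w)=\phi(v)+2\pi ij$ with $w\in\Delta$ and $j\ne0$. Since $|\im\phi(v)|<\frac\pi2+2\arctan s<\pi$, we have $|\im\phi(w)|>\pi$, and hence $|\arg w|>\frac\pi4$. Then $|\im w|>\re w>\frac12$, so that
\[
|e^{\phi(w)}|=|2w-1|\,|w|^2>\tfrac12 .
\]
On the other hand,
\[
|e^{\phi(v)}|\le\sqrt{\ep^2+s^2}\;\frac{(1+\ep)^2}{4}\,(1+s^2)<0.36 .
\]
This contradiction shows that \eqref{eq:marx} fails for $R(0)<r\le\frac{31}{33}$, and completes the proof. \hfill$\Box$

\end{document}
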